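\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Tau}{\mathcal{T}}
\newcommand*{\amA}{X_1 \sqcup_A X_2}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short route to the gluing theorems for Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Rott's theorem that an amalgamation of strongly causal, locally compact Lorentzian length spaces is a Lorentzian length space. Its core is one maximization of an upper semi-continuous function over a compact set, and only the gluing set has to be locally compact. We also reprove the accompanying theorem on causality conditions, without limit curves. Two of its six assertions fail for general pre-length spaces in the form first stated. For these we give counterexamples and prove corrected versions, whose extra hypotheses are automatic for Lorentzian length spaces. \\

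\emph{Keywords:} Lorentzian length spaces, amalgamation, causal ladder, semi-continuity \\

\emph{MSC2020:} 53C23 (primary), 53C50, 51K10 (secondary)
\end{abstract}

\section{Introduction}
In the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS18}, a time separation function takes over the role that distance plays in metric geometry. As no manifold is involved, such spaces can be glued along very general subsets, and one would like to know which of their properties survive. Earlier work on gluing includes the following.

\begin{itemize}
\item[(i)] \cite{BR22} constructs the amalgamation $\amA$ and shows that, for a structure preserving identification, its time separation can be computed by crossing $A$ once.
\item[(ii)] \cite{Rot22} studies the inheritance of the length space axioms and of causality conditions. Its two main theorems are our subject, and its proofs are the only earlier ones known to us.\footnote{All references to \cite{Rot22}, including the two corrections, concern the arXiv text of September 2022. We have not compared it with the journal version.}
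\item[(iii)] \cite{Mue24} glues along parts of the future and past boundaries, and \cite{BGG26} verifies the length space axioms directly for an example glued along a null hypersurface.
\end{itemize}

Our arguments also draw on ideas developed for other purposes.

\begin{itemize}
\item[(i)] \cite{McC24} encodes both causal relations and the time separation in a single function $\ell$, equal to $-\infty$ on pairs that are not causally related.
\item[(ii)] \cite{GKS19} observes that under strong causality the local and the global time separation agree on small neighbourhoods.
\item[(iii)] \cite{Min23} treats global hyperbolicity of Lorentzian length spaces as a property of closed orders.
\end{itemize}

The main labour in \cite{Rot22} concerns the behaviour near $A$. There, closedness of the causal relation, existence of maximizers and continuity of the time separation are obtained by separate limiting arguments, the last of which has several cases. We obtain all three at once: locally, the glued function $\ell$ is the maximum of an upper semi-continuous function over a compact part of $A$. That such a maximum is attained and is upper semi-continuous in the parameters is the elementary half of Berge's maximum theorem \cite{Berge63}. For global hyperbolicity, the fact that compositions of compact relations are compact replaces the limit curve theorem, the detour through strong causality and the case analysis of glued diamonds.

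Section 2 fixes the terminology. Section 3 contains the basic facts on amalgamation, which in substance come from \cite{BR22,Rot22}. We prove them in full, so that nothing beyond elementary metric topology is taken for granted. Sections 4 and 5 deal with length spaces and with causality conditions, respectively. The results are as follows; as in \cite{Rot22}, the identification always preserves $\tau$ and $\leq$.

\begin{thm}[Inheritance of causality conditions]
\label{thm: ladder}
Let $X=\amA$ be an amalgamation of two Lorentzian pre-length spaces, called its pieces.
\begin{itemize}
\item[(i)] $X$ is chronological if both pieces are.
\item[(ii)] $X$ is causal if both pieces are.
\item[(iii)] $X$ is non-totally imprisoning if both pieces are extrinsically non-totally imprisoning.
\item[(iv)] Let both pieces be strongly causal. Then $X$ has a basis of open causally convex sets. If the timelike diamonds form a basis in both pieces, as they do when the pieces are non-timelike locally isolating, then they form a basis in $X$, so $X$ is strongly causal.
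\item[(v)] $X$ is distinguishing if both pieces are strongly causal and non-timelike locally isolating.
\item[(vi)] Let both pieces be causally path-connected, locally causally closed and globally hyperbolic, and let $A$ be time observing in both. Then $X$ is causal and has compact causal diamonds. If no point of $A$ is $\ll$-isolated, then $X$ is globally hyperbolic.
\end{itemize}
\end{thm}

\begin{thm}[Gluing of length spaces]
\label{thm: lls}
Let $X=\amA$ be an amalgamation of strongly causal Lorentzian length spaces. If $A$ is locally compact, in particular if $X_1$ or $X_2$ is, then $X$ is a strongly causal and strongly localizable Lorentzian length space.
\end{thm}

Theorem \ref{thm: lls} contains \cite[Theorem 1.2]{Rot22}. Items (i), (ii), (iii) and (v) of Theorem \ref{thm: ladder} contain the corresponding items of \cite[Theorem 5.11]{Rot22}, which restates Theorem 1.1 of that paper. In (iv) and (vi), however, strong causality and global hyperbolicity of $X$ are asserted there without our conditions on the basis and on $\ll$-isolated points. We do not prove those two assertions, because they are false in that generality: see Examples \ref{ex: sc} and \ref{ex: gh}. If the pieces are Lorentzian length spaces, both conditions hold automatically.

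\section{Preliminaries}
The definitions below come from \cite{KS18,ACS20,BR22,Rot22}, and we use the conventions of \cite{Rot22}.

\begin{defin}[Lorentzian pre-length space]
A Lorentzian pre-length space is a metric space $(Y,d)$ with a preorder $\leq$, a transitive relation ${\ll}\subseteq{\leq}$ and a lower semi-continuous function $\tau:Y\times Y\to[0,\infty]$ which is positive exactly on $\ll$ and satisfies $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$.
\end{defin}

We write $I^\pm(x)$ and $J^\pm(x)$ for futures and pasts with respect to $\ll$ and $\leq$. The timelike and causal diamonds are $I(x,y)=I^+(x)\cap I^-(y)$ and $J(x,y)=J^+(x)\cap J^-(y)$. A set is \emph{causally convex} if it contains $J(x,y)$ whenever it contains $x$ and $y$. Following \cite{McC24}, we put
\[
\ell(x,y):=\begin{cases}\tau(x,y) & \text{if } x\leq y,\\ -\infty & \text{otherwise.}\end{cases}
\]
With the convention $\infty-\infty=-\infty$, the inequality $\ell(x,z)\geq\ell(x,y)+\ell(y,z)$ holds for all triples, and
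\begin{equation}
\label{eq: recover}
x\leq y\iff\ell(x,y)\geq0,\qquad x\ll y\iff\ell(x,y)>0,\qquad \tau=\max(\ell,0).
\end{equation}

\begin{defin}[Curves and sequences]
A Lipschitz curve $\gamma$ on a compact interval is causal (timelike) if $s<t$ implies $\gamma(s)\leq\gamma(t)$ (respectively $\gamma(s)\ll\gamma(t)$). Its lengths are
\[
L_d(\gamma)=\sup\sum_k d(\gamma(t_{k-1}),\gamma(t_k)),\qquad L_\tau(\gamma)=\inf\sum_k\tau(\gamma(t_{k-1}),\gamma(t_k)),
\]
taken over all partitions. A causal curve from $x$ to $y$ is a maximizer if $L_\tau(\gamma)=\tau(x,y)$. A causal sequence is a finite sequence $x_0\leq\dots\leq x_n$, and its $d$-length is $\sum_k d(x_{k-1},x_k)$.
\end{defin}

Both sums are monotone under refinement, so both lengths are additive under concatenation. Let $\Tau(x,y)$ be the supremum of $L_\tau$ over the causal curves from $x$ to $y$, and $0$ if there are none. Clearly $\Tau\leq\tau$.

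\begin{defin}[Lorentzian length space]
A Lorentzian pre-length space is a Lorentzian length space if it has the following four properties.
\begin{itemize}
\item[(i)] It is causally path-connected: pairs $x\leq y$ are joined by causal curves, and pairs $x\ll y$ by timelike curves.
\item[(ii)] It is intrinsic: $\Tau=\tau$.
\item[(iii)] It is locally causally closed: each point has a neighbourhood $W$, called causally closed, such that every limit $(x,y)$ of pairs $x_n\leq y_n$ in $W$ satisfies $x\leq y$.
\item[(iv)] It is localizable: each point has a localizing neighbourhood $\Omega$. This means that causal curves in $\Omega$ have uniformly bounded $d$-length, that $I^\pm(x)\cap\Omega\neq\emptyset$ for $x\in\Omega$, and that some continuous $\omega:\Omega\times\Omega\to[0,\infty)$ makes $(\Omega,d,\ll,\leq,\omega)$ a Lorentzian pre-length space, where for $x\leq y$ the value $\omega(x,y)$ is the attained maximum of $L_\tau$ over the causal curves in $\Omega$ from $x$ to $y$.
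\end{itemize}
It is strongly localizable if each point has arbitrarily small localizing neighbourhoods.
\end{defin}

\begin{defin}[Isolation and observation]
A point $x\in Y$ is $\ll$-isolated if $I^+(x)$ or $I^-(x)$ is empty. A subset $A\subseteq Y$, possibly $Y$ itself, is
\begin{itemize}
\item[(i)] non-timelike locally isolating if, for either sign, each $a\in A$ with $I^\pm(a)\neq\emptyset$ lies in the closure of $I^\pm(a)\cap A$;
\item[(ii)] time observing if each $x\in Y$ admits $a_-,a_+\in A$ with $J^+(x)\cap A\subseteq J^+(a_-)$ and $J^-(x)\cap A\subseteq J^-(a_+)$.
\end{itemize}
\end{defin}

We regard the two glued subsets as already identified, which removes equivalence classes from the notation. An index $i$ refers to the structure of $X_i$.

\begin{defin}[Amalgamation]
Let $X_1$ and $X_2$ be Lorentzian pre-length spaces whose intersection $A=X_1\cap X_2$ is closed and non-timelike locally isolating in both. Assume that the identity $(A,d_1)\to(A,d_2)$ is a locally bi-Lipschitz homeomorphism, that $\ell_1=\ell_2$ on $A\times A$, and that $I_1^\pm(a)=\emptyset\iff I_2^\pm(a)=\emptyset$ for $a\in A$. A chain from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$ whose steps carry labels $i_k\in\{1,2\}$ with $x_{k-1},x_k\in X_{i_k}$. The amalgamation $X=\amA$ is the set $X_1\cup X_2$ with
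\[
d(x,y):=\inf\sum_k d_{i_k}(x_{k-1},x_k),\qquad \ell(x,y):=\sup\sum_k\ell_{i_k}(x_{k-1},x_k),
\]
taken over all chains from $x$ to $y$, and with $\leq$, $\ll$, $\tau$ given by \eqref{eq: recover}. (If $A=\emptyset$, then $d=\infty$ and $\ell=-\infty$ between the pieces.)
\end{defin}

\begin{defin}[Causality conditions]
A Lorentzian pre-length space is
\begin{itemize}
\item[(i)] chronological if $\ll$ is irreflexive, and causal if $\leq$ is antisymmetric;
\item[(ii)] non-totally imprisoning if in each compact set the causal curves have uniformly bounded $d$-length, and extrinsically so if the same is true of causal sequences;
\item[(iii)] distinguishing if $x\mapsto I^+(x)$ and $x\mapsto I^-(x)$ are both injective;
\item[(iv)] strongly causal if the timelike diamonds form a subbasis of the topology (in particular, they cover the space);
\item[(v)] globally hyperbolic if it is non-totally imprisoning and has compact causal diamonds.
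\end{itemize}
\end{defin}

\begin{rem}[Immediate consequences]
\label{rem: facts}
Let $Y$ be a Lorentzian pre-length space.
\begin{itemize}
\item[(i)] The relation $\ll$ is open by lower semi-continuity. By the reverse triangle inequality, each of $x\leq y\ll z$ and $x\ll y\leq z$ implies $x\ll z$. So finite intersections of timelike diamonds are open and causally convex. If $Y$ is strongly causal, these sets form a basis and no point is $\ll$-isolated.
\item[(ii)] If $Y$ is causally path-connected, it is non-timelike locally isolating: follow a timelike curve for a short time. If $Y$ is strongly causal and non-timelike locally isolating, each causally convex neighbourhood of $z$ contains points $p\ll z\ll q$, hence contains $I(p,q)$. The timelike diamonds then form a basis, as observed in \cite{Ber20}.
\item[(iii)] If $Y$ is causally path-connected and $U$ is causally convex, each causal sequence in $U$ can be filled in to a causal curve in $U$. A bound on the $d$-length of such curves therefore also bounds that of such sequences.
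\end{itemize}
\end{rem}

\section{Basic properties of the amalgamation}
From now on $X=\amA$. Merging two consecutive steps with the same label neither increases the $d$-sum of a chain nor decreases its $\ell$-sum. We may thus assume that labels alternate, and then all inner points of the chain lie in $A$.

The first two lemmas go back to \cite[Section 3]{BR22}.

\begin{lem}[Topology]
\label{lem: top}
The function $d$ is a metric with $d\leq d_i$ on $X_i$, and $X_1$, $X_2$ with their own topologies are closed subspaces of $X$. If $x\in X_i$ and $d(x,y)<d_i(x,A)$, then $y\in X_i$ and $d(x,y)=d_i(x,y)$.
\end{lem}
\begin{proof}
Symmetry, the triangle inequality and $d\leq d_i$ are clear. The last claim holds because an alternating chain from $x$ with sum less than $d_i(x,A)$ has only one step.

Now let $x\in A$. On $A$ write $m=\min(d_1,d_2)$ and $M=\max(d_1,d_2)$. Choose $r>0$ and $\Lambda\geq1$ such that $M\leq\Lambda m$ for pairs in $N=\{a\in A\mid m(x,a)<r\}$. Take an alternating chain from $x$ to $y$ with partial sums $0=s_0\leq\dots\leq s_n<r/\Lambda$. If $M(x,x_{k-1})\leq\Lambda s_{k-1}$, then $d_{i_k}(x,x_k)\leq\Lambda s_k<r$. For $k<n$ this places both $x_{k-1}$ and $x_k$ in $N$, so $M(x,x_k)\leq\Lambda s_k$. By induction, $d_{i_n}(x,y)\leq\Lambda s_n$.

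Hence, for all $x\in X$ and $\varepsilon>0$, some $d$-ball about $x$ lies in the union of the $\varepsilon$-balls about $x$ in the pieces containing $x$. So $d$ is definite and, as $d\leq d_i$, a set is closed in $X$ exactly when its traces on both pieces are closed. Since $A$ is closed in both pieces, every closed subset of a piece is closed in $X$.
\end{proof}

\begin{lem}[One crossing suffices]
\label{lem: cross}
$X$ is a Lorentzian pre-length space, and $\ell=\ell_i$ on $X_i\times X_i$. For $x\in X_i$ and $y\in X_j$ with $i\neq j$,
\begin{equation}
\label{eq: cross}
\ell(x,y)=\sup_{a\in A}\big(\ell_i(x,a)+\ell_j(a,y)\big).
\end{equation}
In particular, $x\leq y$ implies $x\leq a\leq y$ for some $a\in A$. If $x\ll y$, the supremum can be restricted to those $a$ with $x\ll a\ll y$.
\end{lem}
\begin{proof}
Take a chain from $x\in X_i$ to $y\in X_j$, allowing $i=j$. After adding constant steps at its ends and merging, it is alternating, with first label $i$ and last label $j$. Its inner steps have both ends in $A$, so we can relabel them by $i$ and merge again. One step remains if $i=j$, and two if $i\neq j$. This proves both formulas.

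Let $i\neq j$ and $0\leq c<\ell_i(x,a)+\ell_j(a,y)$. Then $x\leq a\leq y$, and one of these relations is timelike; by time symmetry, say $a\ll y$. There are points $b\in A$ with $a\ll b$ arbitrarily close to $a$. They satisfy $x\ll b$ and $\tau_i(x,b)\geq\tau_i(x,a)$. As $\tau_j$ is lower semi-continuous, a sufficiently close one has
\[
x\ll b\ll y,\qquad \tau_i(x,b)+\tau_j(b,y)>c.
\]
This proves the last claim. For fixed $b$, these conditions are open in $(x,y)\in X_i\times X_j$. Thus $\tau$ is lower semi-continuous on each of the four closed sets $X_i\times X_j$, hence on their union. The remaining axioms follow by concatenating chains.
\end{proof}

From here on we use without comment that $X$ induces the original topology, relations and time separation on each piece. The next estimate is a finite version of the argument for \cite[Proposition 5.10]{Rot22}.

\begin{lem}[Length bound]
\label{lem: length}
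Let $S\subseteq X$. If causal sequences in $S\cap X_i$ have $d_i$-length at most $C_i$ for $i=1,2$, then causal curves in $S$ have $d$-length at most $C_1+C_2$.
\end{lem}
\begin{proof}
By connectedness, a curve passing from one piece to the other meets $A$. So any partition can be refined until any two consecutive points lie in a common piece. Each step is then a step of one of two causal sequences, namely that of all partition points in $X_1$ or that of all partition points in $X_2$. Now use $d\leq d_i$.
\end{proof}

At points of $A$, the following proof is that of \cite[Proposition 5.2]{Rot22}.

\begin{prop}[Small convex neighbourhoods]
\label{prop: convex}
If both pieces are strongly causal, then $X$ has a basis of open causally convex sets. If the timelike diamonds form a basis in both pieces, they do so in $X$.
\end{prop}
\begin{proof}
Let $W$ be a neighbourhood of $z$. In each piece containing $z$, choose an open causally convex set $U_i$ with $z\in U_i\subseteq W$.

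If $z\in A$, then $U_1\cap U_2$ is a neighbourhood of $z$ in $A$. As $z$ is not $\ll$-isolated, it contains points $p\ll z\ll q$, and
\[
z\in I(p,q)=I_1(p,q)\cup I_2(p,q)\subseteq U_1\cup U_2\subseteq W.
\]

If $z\in X_i\setminus A$, take $U_i$ disjoint from $A$, so that it is open in $X$. It is also causally convex in $X$. Indeed, $p\leq w\leq q$ with $p,q\in U_i$ and $w\notin X_i$ would give $a\in A$ with $p\leq a\leq w\leq q$, so $a\in U_i$. Under the second hypothesis we can take $U_i=I_i(p,q)$, and the same argument with $\ll$ shows $U_i=I(p,q)$.
\end{proof}

\section{Gluing length spaces}
The two global axioms follow by concatenation, as in \cite{Rot22}. We then merge the two local axioms into one condition on $\ell$ and show that it survives gluing.

\begin{prop}[The global axioms]
\label{prop: global}
If both pieces are causally path-connected, or both are intrinsic, then $X$ has the same property.
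\end{prop}
\begin{proof}
A causal or timelike curve of $X_i$ is such a curve of $X$, with the same $\tau$-length. This settles pairs in a common piece. For $x\in X_i$ and $y\in X_j$ with $i\neq j$, concatenate two curves at a point $a\in A$ provided by Lemma \ref{lem: cross}. This gives causal path-connectedness. For intrinsic pieces it gives $\Tau(x,y)\geq\tau_i(x,a)+\tau_j(a,y)$ whenever $x\ll a\ll y$, hence $\Tau(x,y)\geq\tau(x,y)$ by the same lemma.
\end{proof}

\begin{defin}[Tame sets]
An open causally convex subset $U$ of a Lorentzian pre-length space is tame if
\begin{itemize}
\item[(a)] causal curves in $U$ have uniformly bounded $d$-length,
\item[(b)] on $U\times U$, the function $\ell$ is upper semi-continuous and $\ell<\infty$,
\item[(c)] every pair $x\leq y$ in $U$ is joined by a maximizer.
\end{itemize}
\end{defin}

The ``only if'' part of the next lemma is the observation of \cite[Lemma 4.3]{GKS19}.

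\begin{lem}[The local axioms]
\label{lem: tame}
A strongly causal, causally path-connected and intrinsic Lorentzian pre-length space $Y$ is a Lorentzian length space if and only if it is covered by tame sets. In that case it is strongly localizable.
\end{lem}
\begin{proof}
Let $Y$ be a Lorentzian length space. Around a given point choose an open causally convex set $U$ contained in a localizing neighbourhood and in a causally closed one. Then (a) holds. All causal curves between points of $U$ stay in $U$, so $\omega(x,y)=\Tau(x,y)=\tau(x,y)$ for $x\leq y$ in $U$, and (c) follows. Thus $\ell$ equals the finite continuous function $\omega$ on the closed subset $\{x\leq y\}$ of $U\times U$, and $-\infty$ elsewhere. This gives (b).

Conversely, let tame sets cover $Y$. Open causally convex subsets of tame sets are tame, so the tame sets form a basis. Let $U$ be one of them. The set $\{\ell\geq0\}$ is closed in $U\times U$, so any neighbourhood with closure in $U$ is causally closed. On $U\times U$, the function $\tau=\max(\ell,0)$ is finite and upper semi-continuous, hence continuous. The maximizers in (c) stay in $U$, and $I^\pm(x)\cap U\neq\emptyset$ for $x\in U$ by Remark \ref{rem: facts}(ii). So $U$ is localizing with $\omega=\tau$.
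\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lls}]
By Remark \ref{rem: facts}(ii) and Propositions \ref{prop: convex} and \ref{prop: global}, $X$ is strongly causal, causally path-connected and intrinsic. By Lemma \ref{lem: tame}, it remains to find a tame neighbourhood of a given $z\in X$.

Choose a tame neighbourhood $U_i$ of $z$ in $X_i$, and a compact neighbourhood $B\subseteq U_1\cap U_2$ of $z$ in $A$. Here we take $U_i=\emptyset$ if $z\notin X_i$, and $B=\emptyset$ if $z\notin A$. Since $X_1$, $X_2$ and $A$ are closed subspaces, $z$ has an open causally convex neighbourhood $V$ in $X$ with
\[
V_i:=V\cap X_i\subseteq U_i\quad(i=1,2),\qquad V\cap A\subseteq B.
\]
Property (a) holds for $V$ by Remark \ref{rem: facts}(iii), applied to the $U_i$, and Lemma \ref{lem: length}.

The four sets $V_i\times V_j$ are closed in $V\times V$ and cover it, so (b) and (c) can be checked on each of them. For $i=j$ they are inherited from $U_i$. Let $i\neq j$ and $(x,y)\in V_i\times V_j$. Only points of $J(x,y)\cap A\subseteq B$ contribute to \eqref{eq: cross}, so
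\[
\ell(x,y)=\sup_{a\in B}F(x,a,y),\qquad F(x,a,y):=\ell_i(x,a)+\ell_j(a,y).
\]
On $V_i\times B\times V_j$, the function $F$ is upper semi-continuous and $F<\infty$. If $x\leq y$, the supremum is therefore attained at some $a$ and is finite. Concatenating maximizers from $x$ to $a$ in $U_i$ and from $a$ to $y$ in $U_j$ gives (c). Finally, for $c\in\R$ the set $\{\ell\geq c\}\subseteq V_i\times V_j$ is the projection of the closed set $\{F\geq c\}$ along the compact factor $B$. It is thus closed, which gives (b).
\end{proof}

\section{Inheriting causality conditions}
We go up the causal ladder, and then show by example that the extra conditions in Theorem \ref{thm: ladder}(iv) and (vi) cannot be omitted.

\begin{prop}[The lowest steps]
\label{prop: low}
Chronology and causality pass from the pieces to $X$. If both pieces are extrinsically non-totally imprisoning, then $X$ is non-totally imprisoning.
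\end{prop}
\begin{proof}
A relation $x\ll x$ would hold in a piece containing $x$. For causality, let $x\leq y\leq x$. If $x$ and $y$ share a piece, then $x=y$. Otherwise $x\leq a\leq y\leq x$ for some $a\in A$, and causality of the two pieces gives $x=a=y$. The last claim is Lemma \ref{lem: length}, since a compact set has compact traces on the closed sets $X_i$.
\end{proof}

\begin{prop}[Distinction]
\label{prop: dist}
If both pieces are strongly causal and non-timelike locally isolating, then $X$ is distinguishing.
\end{prop}
\begin{proof}
Every point of $X$ is a limit of points in its timelike future, since this is so in the pieces. Suppose $I^+(x)=I^+(y)$. Let $U$ be a causally convex neighbourhood of $x$ and pick $q\in U\cap I^+(x)$. Then $y\ll q$, so all $y'\in I^+(y)$ close to $y$ satisfy $x\ll y'\ll q$ and lie in $U$. Hence $y\in\overline U$. By Proposition \ref{prop: convex}, $U$ can be arbitrarily small, so $y=x$. The argument for pasts is symmetric.
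\end{proof}

If $R$ and $S$ are compact relations on a metric space, then so is their composition. Indeed, it is a projection of the compact set $\{(x,y,y',z)\in R\times S\mid y=y'\}$. We use this twice.

\begin{lem}[The order on a diamond]
\label{lem: diamond}
Let $D$ be a causal diamond in a causally path-connected, locally causally closed and globally hyperbolic Lorentzian pre-length space. Then the relation ${\leq}\cap(D\times D)$ is compact.
\end{lem}
\begin{proof}
By the Lebesgue number lemma, there is $\delta>0$ such that any two points of $D$ at distance at most $\delta$ lie in a common open causally closed set. Hence
\[
R=\{(x,y)\in D\times D\mid x\leq y,\ d(x,y)\leq\delta\}
\]
is closed, and so compact. Choose $n\geq1$ such that causal curves in $D$ have $d$-length at most $n\delta$. Any $x\leq y$ in $D$ are joined by such a curve, which we cut into $n$ parts of equal $d$-length. Thus ${\leq}\cap(D\times D)$ is the $n$-fold composition of $R$.
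\end{proof}

\begin{prop}[Global hyperbolicity]
\label{prop: gh}
Let both pieces be causally path-connected, locally causally closed and globally hyperbolic, with $A$ time observing in both. Then $X$ is causal, each causal diamond of $X$ is compact, and the causal curves in it have uniformly bounded $d$-length. If no point of $A$ is $\ll$-isolated, then $X$ is globally hyperbolic.
\end{prop}
\begin{proof}
The pieces are causal, because running repeatedly through a non-constant causal loop would violate non-total imprisonment. So $X$ is causal by Proposition \ref{prop: low}.

Let $x\leq y$ and $i\in\{1,2\}$. There is $p_i\in X_i$ with $J^+(x)\cap X_i\subseteq J^+(p_i)$. If $x\in X_i$, take $p_i=x$. Otherwise every relation from $x$ into $X_i$ passes through $J^+(x)\cap A$, and we take the point $a_-$ given by time observation. Choosing $q_i$ dually for $y$, we obtain
\[
J(x,y)\cap X_i\subseteq D_i:=J_i(p_i,q_i).
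\]
The length bound now follows from Remark \ref{rem: facts}(iii), applied to the $D_i$, and Lemma \ref{lem: length}. By Lemma \ref{lem: diamond}, the union $S$ of the two relations ${\leq}\cap(D_i\times D_i)$ is compact. By Lemma \ref{lem: cross}, each causally related pair in the causally convex set $J(x,y)$ belongs to $S\circ S$, and $S\circ S\subseteq{\leq}$. Hence
\[
J(x,y)=\{z\mid (x,z)\in S\circ S\text{ and }(z,y)\in S\circ S\}
\]
is compact.

Finally, suppose that no point of $A$ is $\ll$-isolated, and let $K\subseteq X$ be compact. A causal curve in $K$ that misses $A$ lies in one piece, at positive distance from $A$. By Lemma \ref{lem: top} it is a causal curve of that piece with the same length, so such curves have $d$-length at most some $C$. By continuity of length, this bound persists for curves that meet $A$ only at an endpoint. Next, cover $K\cap A$ by finitely many diamonds $I(u_k,v_k)$. A causal curve with both ends in $K\cap A$ lies in one of the finitely many sets $J(u_k,v_l)$, so such curves have $d$-length at most some $C'$. Cutting at the first and last visits to $A$ shows that every causal curve in $K$ has $d$-length at most $2C+C'$.
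\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ladder}]
Items (i)--(iii) are Proposition \ref{prop: low}. Item (iv) is Proposition \ref{prop: convex} with Remark \ref{rem: facts}(ii). Items (v) and (vi) are Propositions \ref{prop: dist} and \ref{prop: gh}.
\end{proof}

\begin{ex}[Strong causality can be lost]
\label{ex: sc}
In the Minkowski plane with coordinates $(t,x)$, let $A=\{|t|>1\}$ and $Y=A\cup\{0\}$, with the restricted metric, relations and time separation. Points of $A$ lie in arbitrarily small timelike diamonds with tips in $A$. For $q=(2,1)$ and $q'=(2,-1)$ we have
\[
I(-q,q)\cap I(-q',q')=Y\cap\{|t|+|x|<1\}=\{0\}.
\]
So $Y$ is strongly causal. The set $A$ is closed in $Y$ and non-timelike locally isolating, and we may glue two copies of $Y$ along it. The two origins in $X$ are not causally related to each other and have the same timelike past and future. Every timelike diamond contains both or neither, so $X$ is not strongly causal.

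The step that fails in the proof of \cite[Proposition 5.2]{Rot22} is the identification of diamonds of $X_1$ with diamonds of $X$. The individual diamonds may meet $A$ even though their intersection does not.
\end{ex}

\begin{ex}[Global hyperbolicity can be lost]
\label{ex: gh}
In the Euclidean plane put
\[
a_k=\Big(\frac1k,\frac{(-1)^k}{k}\Big),\qquad b_k=\Big(\frac{2}{2k+1},k\Big),\qquad A=\{0\}\cup\{a_k\mid k\geq1\}.
\]
For $i=1,2$, form $X_i$ by adding to $A$ a link from $a_k$ to $a_{k+1}$ for each $k$ that is not a factorial. The link is the segment $[a_k,a_{k+1}]$ if $k\equiv i\pmod 2$, and the detour $[a_k,b_k]\cup[b_k,a_{k+1}]$ otherwise. Then $X_1\cap X_2=A$. The components of $X_i$ are the points $0,a_1,a_2$ and compact polygonal arcs from $a_{n!+1}$ to $a_{(n+1)!}$, $n\geq2$. Give $X_i$ the Euclidean metric and $\tau_i=0$. Order each arc in the direction of increasing $k$, and leave different components unrelated. The two structures agree on $A$ and $\ll$ is empty, so the amalgamation is defined.

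Each piece is causally path-connected and has compact causal diamonds. The set $A$ is time observing, as it contains the ends of all components. The order is closed: a convergent sequence of related pairs either has a subsequence in one component, or its first coordinates tend to zero and its limit is the pair of origins. A causal curve in the ball of radius $r$ about $0$ avoids all $b_k$ with $k>r$. As every second link is a detour, it meets at most three links with $k>r$, so its length is at most $4r(r+3)$. Thus the pieces are globally hyperbolic, and also $d$-compatible, meaning that the lengths of causal curves are locally uniformly bounded. All hypotheses of \cite[Theorem 5.11(vi)]{Rot22} are satisfied.

In $X$, let $K$ be the union of $A$ and all links that are segments. These segments shrink to $0$, so both sets $K\cap X_i$ are compact, and so is $K$. It contains a causal curve from $a_{n!+1}$ to $a_{(n+1)!}$. Since $d$ dominates the Euclidean distance, this curve has length at least $\sum_{n!<k<(n+1)!}1/k$, which tends to infinity with $n$. So $X$ is not non-totally imprisoning, and hence not globally hyperbolic.

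The proof of \cite[Proposition 5.4]{Rot22} does not apply here because it invokes \cite[Lemma 3.8]{Rot22}, which excludes $\ll$-isolated points.
\end{ex}

\section{Outlook on the remaining conditions}
Both main arguments confine the crossing point in \eqref{eq: cross} to a compact set. In Theorem \ref{thm: lls} this is achieved by strong causality and local compactness of $A$, and in Proposition \ref{prop: gh} by time observation and compact diamonds. We have not determined whether Theorem \ref{thm: lls} holds without any local compactness. Nor do we address the inheritance of $K$-causality, reflectivity and causal simplicity, which is discussed in \cite[Section 6]{Rot22}.

\end{document}
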